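\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Subconvex bounds on $\GL_3$ via large values]
{Subconvex bounds on $\GL_3$ via large values of additive twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a fixed cusp form on $\GL_3(\Z)$ and $\chi$ a Dirichlet
character of prime conductor $q$. We give a short proof that
\[
L(\pi\otimes\chi,\tfrac12)\ll q^{3/4-\delta}
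\]
for every $\delta<1/24$. This contains the range $\delta<1/36$ of
Holowinsky--Nelson and the range $\delta<1/32$ of Sharma. We expand
$\chi$ in additive characters, take absolute values, and show that few
of the resulting sums can be large. Beyond the standard analytic
properties of $\pi$, the only non-elementary input is Weil's bound for
Kloosterman sums of prime modulus.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns estimates of the form
\begin{equation}\label{eq:subconvex}
L(\pi\otimes\chi,\tfrac12)\ll_{\pi,\delta}q^{3/4-\delta},
\end{equation}
in which
\begin{itemize}
\item $\pi$ is any fixed cuspidal Hecke eigenform on $\GL_3(\Z)$, and
\item $\chi$ is a primitive Dirichlet character modulo a large prime $q$.
\end{itemize}
Munshi was the first to obtain a positive $\delta$ in this generality:
any $\delta<1/1612$ under the Ramanujan--Selberg conjecture
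\cite{Mun1}, and then any $\delta<1/308$ unconditionally \cite{Mun2}.
Holowinsky and Nelson \cite{HN} extracted from his method an identity
for $\chi$, which gave a much shorter proof and the range
$\delta<1/36$. Kowalski, Lin, Michel and Sawin \cite{KLMS} extended
that proof to periodic functions with bounded Fourier transform.
Sharma \cite{Sha} reached $\delta<1/32$ by a longer argument, which
passes through $\GL_3\times\GL_2$ and uses the $\delta$-method and
deeper bounds for exponential sums.

The simplest proof of \eqref{eq:subconvex} that we know in the
literature is that of \cite{HN}. Our aim is to simplify it further.
The simpler argument turns out to save more.

\begin{theorem}\label{thm:main}
The estimate \eqref{eq:subconvex} is valid for every $\delta<1/24$,
and in particular for every $\delta<1/36$.
\end{theorem}

The idea is as follows. By the Gauss sum formula for $\chi$, it is
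enough to bound $\sum_a|A(a)|$, where $A(a)$ is a smooth sum of length
$N\approx q^{3/2}$ of the coefficients of $\pi$ against
$e^{2\pi ian/q}$. Cauchy--Schwarz and Parseval give the convexity
bound, and they give more unless $|A(a)|$ is large on a fairly dense
set $E$ of residues. For any dense set $E$, many of the points $a/q$
with $a\in E$ lie within $2/N$ of fractions whose denominators share a
large factor. Voronoi summation at those fractions writes the $A(a)$
as inner products of a single vector with nearly orthogonal vectors of
Kloosterman sums. So they cannot all be large.

We need no special identity for $\chi$, no amplifier, no twisted
Kloosterman sums, and no cancellation in exponential sums to higher
prime power moduli. The fractions that we use do come from
\cite{Mun2,HN}, as does the count in \S\ref{sec:variance}.
Appendix~\ref{sec:comparison} sets out what is borrowed and what is
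new.

The method of \cite{HN} has been carried to the hybrid aspect by Lin
\cite{Lin}, and to number fields by Berta \cite{Ber} and Schumacher
\cite{Sch}, each time with the saving $1/36$. For self-dual $\pi$ and
quadratic $\chi$, Blomer \cite{Blo} obtained $\delta<1/8$ by a moment
method.

\section{Preliminaries}

\subsection{Asymptotic notation}
We assume throughout that $q$ is sufficiently large. Implied constants
may depend on $\pi$ and on anything described as fixed. We write
$A\prec B$ if $A\ll_\eps q^\eps B$ for every $\eps>0$. A \emph{weight}
is a smooth function $V$ supported in $[1/2,2]$ such that
$V^{(j)}\ll_j1$ for all $j\geq0$. Our estimates are uniform over
weights obeying the same derivative bounds.

\subsection{General notation}
Put $e(x):=e^{2\pi ix}$, $e_c(x):=e(x/c)$ and
$\hat W(\xi):=\int_\R W(x)e(-\xi x)\,dx$. Sums over $x(c)$ and
$x(c)^*$ run over $\Z/c$ and its unit group, and $\bar x$ is the
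inverse of a unit $x$. We normalize Kloosterman sums by
\[
K_c(a):=c^{-1/2}\sum_{x(c)^*}e_c(ax+\bar x).
\]
Weil's bound \cite[Ch.~11]{IK} says that $|K_p(a)|\leq2$ for primes
$p\nmid a$. For squarefree $\rho$, the notation $\rho\,\|\,c$ means
that each prime factor of $\rho$ divides $c$ exactly once. The Fourier
coefficients $\lambda(m,n)$ of $\pi$ are normalized as in \cite{Gol};
thus $L(\pi\otimes\chi,s)=\sum_{n\geq1}\lambda(1,n)\chi(n)n^{-s}$.

\subsection{Voronoi summation formula}
We use the formula of Miller and Schmid \cite{MS} in the following
form. If $V$ is a weight, $N>0$ and $(b,c)=1$, then
\begin{equation}\label{eq:voronoi}
\sum_n\lambda(1,n)e_c(bn)V\Bigl(\frac nN\Bigr)
=N^{1/2}\sum_{\pm}\sum_{d\mid c}\sum_{m\geq1}
\frac{\lambda(m,d)}{\sqrt{md}}\,K_{c/d}(\pm\bar bm)\,
\Phi_\pm\Bigl(\frac{md^2N}{c^3}\Bigr),
\end{equation}
where, for any $\sigma\geq0$,
\begin{equation}\label{eq:Phi}
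\Phi_\pm(x)=\int_{\Re z=\sigma}x^{-z}\phi_\pm(z)\,\frac{dz}{2\pi i},
\qquad
\phi_\pm(z):=G_\pm(z)\int_0^\infty V(y)y^{-1/2-z}\,dy.
\end{equation}
The functions $G_\pm$ depend only on $\pi$. They are holomorphic on
$\Re z\geq0$ and grow polynomially in vertical strips there. (This is
the statement in \cite[\S4.2]{KLMS}, with a factor $x^{1/2}$ taken out
of the integral transform.) Integration by parts in $y$ shows that
\begin{equation}\label{eq:phi-bound}
\phi_\pm(\sigma+i\tau)\ll_\sigma(1+\tau^2)^{-1},
\qquad\text{and so}\qquad \Phi_\pm(x)\ll_\sigma x^{-\sigma}.
\end{equation}

\subsection{Rankin--Selberg bounds}
For $Y,d\geq1$ and $\eps>0$ we have
\begin{equation}\label{eq:RS}
\sum_{n\leq Y}|\lambda(1,n)|^2\ll_\eps Y^{1+\eps},
\qquad
\sum_{m\leq Y}\frac{|\lambda(m,d)|^2}{md}\ll_\eps(dY)^\eps.
\end{equation}
The first bound is standard \cite{Mol}. The second follows from it by
Cauchy--Schwarz and partial summation, using
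$|\lambda(n,1)|=|\lambda(1,n)|$ and the Hecke relation
\cite[\S6.4]{Gol}
\[
\lambda(m,d)=\sum_{\ell\mid(m,d)}\mu(\ell)\,
\lambda(m/\ell,1)\,\lambda(1,d/\ell).
\]

\section{Division of the proof}

\subsection{Approximate functional equation}
Given a weight $V$ and $N\geq1$, set
\[
\Sigma:=\sum_n\lambda(1,n)\chi(n)V\Bigl(\frac nN\Bigr),
\qquad
A(a):=\sum_n\lambda(1,n)e_q(an)V\Bigl(\frac nN\Bigr).
\]
Fix a small $\eps>0$. The approximate functional equation
\cite[\S5.2]{IK} and a dyadic partition of unity bound
$L(\pi\otimes\chi,\frac12)$ by $O(1)$ plus a sum of $O(\log q)$ terms
$N^{-1/2}|\Sigma|$ with $N\leq q^{3/2+\eps}$. The terms with
$N<q^{4/3}$ are $\prec q^{2/3}$ by \eqref{eq:RS}. From now on we
assume that
\[
q^{4/3}\leq N\leq q^{8/5},
\]
and we shall prove that
\begin{equation}\label{eq:l1}
\sum_{a(q)^*}|A(a)|\prec q^{5/6}N^{3/4}.
\end{equation}
Since $\chi$ is primitive, $\sum_{a(q)^*}\overline{\chi(a)}e_q(an)$
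equals $\chi(n)$ times a Gauss sum of absolute value $q^{1/2}$. Thus
\eqref{eq:l1} gives
\[
N^{-1/2}|\Sigma|\leq(qN)^{-1/2}\sum_{a(q)^*}|A(a)|
\prec q^{1/3}N^{1/4}\leq q^{3/4-1/24+\eps},
\]
which proves Theorem~\ref{thm:main}. The character $\chi$ plays no
further part.

\subsection{Large values}
Let $A_1\geq A_2\geq\dots\geq A_{q-1}$ be the numbers $|A(a)|$,
$a\in(\Z/q)^*$, in decreasing order. Put
\[
S:=N^{1/2}q^{-2/3},\qquad\text{so that}\qquad1\leq S\leq q^{2/15}.
\]
Since $\sum_{k<q}1/k\prec1$ and $qN^2/S=(q^{5/6}N^{3/4})^2$, the bound
\eqref{eq:l1} follows once we show, uniformly in $k$, that
\begin{equation}\label{eq:goal}
(kA_k)^2\prec qN^2/S.
\end{equation}
For small $k$ we will use Parseval's identity. Together with
Cauchy--Schwarz and \eqref{eq:RS}, it gives
\begin{equation}\label{eq:parseval}
kA_k^2\leq\sum_{a(q)}|A(a)|^2
=q\sum_{x(q)}\Bigl|\sum_{n\equiv x\,(q)}
\lambda(1,n)V\Bigl(\frac nN\Bigr)\Bigr|^2\prec N^2.
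\end{equation}

\subsection{Main estimates}
Let $R$ and $T$ be parameters such that
\begin{equation}\label{eq:RST}
2S<T,\qquad q^{1/3}ST\leq R<q/2.
\end{equation}
Call a triple of integers $(r,s,t)\in[R,2R]\times[S,2S]\times[T,2T]$
\emph{admissible} if $s$ and $t$ are primes that do not divide $r$.
All three entries are less than $q$, so $t\,\overline{rs}$ is a unit
modulo $q$. The following propositions are proved in
\S\ref{sec:M} and \S\ref{sec:N}.

\begin{proposition}\label{prop:M}
If $TN\leq qRS$, then
\[
\mathcal M:=\sum_{(r,s,t)\ \mathrm{admissible}}|A(t\,\overline{rs})|^2
\prec R^4S^3+NR^{3/2}S^2T.
\]
\end{proposition}

\begin{proposition}\label{prop:N}
Fix $\eps>0$. Let $E\subseteq(\Z/q)^*$ have $k$ elements, where
\begin{equation}\label{eq:k-large}
kS\geq q^{1+\eps},\qquad kRST\geq q^{2+\eps}.
\end{equation}
Then the number $\mathcal N$ of admissible triples with
$t\,\overline{rs}\in E$ is at least $q$.
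\end{proposition}

\subsection{Optimization}\label{sec:optimization}
We deduce \eqref{eq:goal}. Fix a small $\eps>0$ and put
$X:=q^{1+\eps}/k\geq1$. If $X>S$, then \eqref{eq:parseval} already
gives $(kA_k)^2\prec q^{1+\eps}N^2/S$. If $X\leq S$, we take
\[
R:=q^{2/3}X^{1/2},\qquad T:=q^{1/3}X^{1/2}/S.
\]
Then
\[
RS=(NX)^{1/2},\qquad TN=qRS,\qquad RST=qX,
\]
so \eqref{eq:k-large} holds. So does \eqref{eq:RST}, because
$T\geq q^{1/5}$ and $q^{1/3}ST=R\leq q^{11/15}$. Let $E$ consist of
$k$ units $a$ with $|A(a)|\geq A_k$. The two propositions give
\[
qA_k^2\leq\mathcal NA_k^2\leq\mathcal M
\prec\frac{N^2X^2}{S}+q(NX)^{5/4}S^{1/2}\leq\frac{2N^2X^2}{S},
\]
where the last step uses $X\geq1$ and $qN^{5/4}S^{1/2}=N^2/S$.
Multiplying by $k^2/q$, we obtain $(kA_k)^2\prec q^{1+2\eps}N^2/S$.
As $\eps$ is arbitrary, \eqref{eq:goal} follows.

\section{Estimates for $\mathcal M$}\label{sec:M}

Here we prove Proposition~\ref{prop:M}. Until \S\ref{sec:sum-r} we
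work with a single value of $r$. Let $(r,s_j,t_j)$, $1\leq j\leq J$,
be the admissible triples with this first entry, so that $J\ll ST$.
Let $\rho=\rho(r)$ be the product of the primes that divide $r$
exactly once.

\subsection{Rational approximation}
Put $c_j:=rs_j$ and $C:=4RS$. Then $c_j\leq C$ and $\rho\,\|\,c_j$.
Choose integers $a_j,b_j$ with $a_jc_j-b_jq=t_j$. Then
$a_j\equiv t_j\overline{rs_j}\pmod q$, and
\[
\frac{a_j}q=\frac{b_j}{c_j}+\frac{\theta_j}N,
\qquad 0<\theta_j:=\frac{t_jN}{qc_j}\leq2.
\]
The prime $t_j$ divides neither $r$ nor $s_j$, so $(b_j,c_j)=1$.
Moreover, \emph{the pairs $(b_j\bmod c_j,\,c_j)$ are distinct}.
Indeed, such a pair determines $s_j$ and the class of $t_j$ modulo
$c_j$, and this class determines $t_j$ because $T<R\leq c_j$.

\subsection{Voronoi}
We apply \eqref{eq:voronoi} to $A(a_j)$, with the fraction $b_j/c_j$
and the weight $V(y)e(\theta_jy)$. Fix a small $\eps>0$ and put
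$M:=q^\eps C^3/N$. If $md^2>M$, then the argument of $\Phi_\pm$
exceeds $q^\eps$. By \eqref{eq:phi-bound} with $\sigma$ large, all
such terms together contribute $O(1)$. In the remaining terms we
insert \eqref{eq:Phi} with $\sigma=0$, and find that
\[
A(a_j)\ll1+N^{1/2}\sum_\pm\sum_{d\mid c_j}
\int_\R|B_j(\pm,d,\tau)|\,\frac{d\tau}{1+\tau^2},
\]
where
\[
B_j(\pm,d,\tau):=\sum_{m\leq M/d^2}
\frac{\lambda(m,d)}{\sqrt{md}}\,m^{-i\tau}K_{c_j/d}(\pm\bar b_jm).
\]
By Cauchy--Schwarz and the divisor bound,
\begin{equation}\label{eq:after-voronoi}
\sum_j|A(a_j)|^2\prec J+N\sum_\pm\int_\R\ \sum_{d\leq C}\
\sum_{j:\,d\mid c_j}|B_j(\pm,d,\tau)|^2\,\frac{d\tau}{1+\tau^2}.
\end{equation}

\subsection{Application of the large sieve}
We estimate the innermost sum by the lemma of
Appendix~\ref{sec:sieve}. Let $J_d$ be the number of $j$ with
$d\mid c_j$. The moduli $c_j/d$ are at most $C/d$, and
$\rho_d\,\|\,(c_j/d)$ for $\rho_d:=\rho/(\rho,d)\geq\rho/d$. A class
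modulo $c_j/d$ has $d$ lifts modulo $c_j$, so each pair
$(\pm\bar b_j\bmod c_j/d,\ c_j/d)$ occurs at most $d$ times. The lemma
and \eqref{eq:RS} therefore give
\[
\sum_{j:\,d\mid c_j}|B_j(\pm,d,\tau)|^2
\prec d\cdot\frac M{d^2}+\frac{J_d\,C/d}{(\rho/d)^{1/2}}
\leq\frac Md+\frac{J_dC}{\rho^{1/2}}.
\]
By the divisor bound, $\sum_dJ_d\prec J$. Since $NM=q^\eps C^3$ with
$\eps$ arbitrary, \eqref{eq:after-voronoi} becomes
\begin{equation}\label{eq:one-r}
\sum_j|A(a_j)|^2\prec C^3+\frac{NJC}{\rho^{1/2}}
\ll(RS)^3+\frac{NRS^2T}{\rho(r)^{1/2}}.
\end{equation}

\subsection{Summation over $r$}\label{sec:sum-r}
The integer $r/\rho(r)$ is squarefull, hence a square times a cube.
There are $O(y^{1/2})$ such integers up to $y$, so
\begin{equation}\label{eq:squarefull}
\sum_{r\leq2R}\rho(r)^{-1/2}
\ll\sum_{\rho\leq2R}\rho^{-1/2}(R/\rho)^{1/2}\prec R^{1/2}.
\end{equation}
Summing \eqref{eq:one-r} over $r$ now gives
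Proposition~\ref{prop:M}.\qed

\section{Estimates for $\mathcal N$}\label{sec:N}

It remains to prove Proposition~\ref{prop:N}, which does not involve
$\pi$.

\subsection{Poisson}
Fix a nonzero smooth function $W:\R\to[0,1]$ supported in $[1,2]$. In
this section $s,s'$ run over all primes in $[S,2S]$, and $t,t'$ over
all primes in $[T,2T]$. For $a\in(\Z/q)^*$, Poisson summation gives
\[
\nu(a):=\sum_{s,t}\ \sum_{r:\,ars\equiv t\,(q)}W\Bigl(\frac rR\Bigr)
=\frac Rq\sum_{s,t}\sum_{h\in\Z}
\hat W\Bigl(\frac{hR}q\Bigr)e_q(\bar a\,ht\bar s).
\]
The contribution $\nu_0$ of $h=0$ does not depend on $a$, and
$\nu_0\gg RST/(q\log^2q)$ by Chebyshev's bounds. The terms with
$|h|>H:=q^{7/6}/R$ are negligible, by the decay of $\hat W$. Thus
$\nu(a)=\nu_0+f(\bar a)+O(q^{-10})$, where
\[
f(x):=\frac Rq\sum_{s,t}\ \sum_{0<|h|\leq H}
\hat W\Bigl(\frac{hR}q\Bigr)e_q(x\,ht\bar s).
\]

\subsection{The variance}\label{sec:variance}
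By orthogonality,
\[
\sum_{x(q)}|f(x)|^2\ll\frac{R^2}q\sum_{s,t,s',t'}\
\sum_{\substack{0<|h|,|h'|\leq H\\ hts'\equiv h't's\ (q)}}
\Bigl|\hat W\Bigl(\frac{hR}q\Bigr)\Bigr|.
\]
By \eqref{eq:RST}, both sides of the congruence have absolute value at
most $4HST\leq4q^{5/6}<q/2$. They are therefore equal, and each
$(h,t,s')$ leaves $\prec1$ choices of $(h',t',s)$. Since
$\sum_{h\neq0}|\hat W(hR/q)|\ll q/R$, we obtain
$\sum_x|f(x)|^2\prec RST$.

\subsection{Conclusion}
By Cauchy--Schwarz and the second condition in \eqref{eq:k-large},
\[
\Bigl|\sum_{a\in E}\nu(a)-k\nu_0\Bigr|
\prec(kRST)^{1/2}\leq q^{-\eps/2}\,\frac{kRST}q.
\]
The sum $\sum_{a\in E}\nu(a)$ counts triples with
$t\,\overline{rs}\in E$, each with a coefficient in $[0,1]$. As $r$
has $O(\log q)$ prime factors, the number of triples with $s\mid r$ or
$t\mid r$ is $\prec RT$. By the first condition in \eqref{eq:k-large},
$RT\leq q^{-\eps}kRST/q$. Both errors are thus $o(k\nu_0)$, and
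\[
\mathcal N\geq\tfrac12k\nu_0\gg q^{1+\eps}/\log^2q.
\]
Hence $\mathcal N\geq q$ for large $q$.\qed

\appendix

\section{A large sieve inequality for Kloosterman sums}\label{sec:sieve}

The lemma below expresses the near orthogonality of Kloosterman sums
whose moduli share a large factor.

\begin{lemma*}
Let $\rho$ be squarefree, and let $C\leq q^{10}$. For $1\leq j\leq J$,
let $c_j\leq C$ be a positive integer with $\rho\,\|\,c_j$, and let
$u_j\in(\Z/c_j)^*$. Suppose that no pair $(u_j,c_j)$ occurs more than
$D$ times. Then for all $Y>0$ and all complex numbers $\alpha_m$,
\[
\sum_j\Bigl|\sum_{1\leq m\leq Y}\alpha_mK_{c_j}(u_jm)\Bigr|^2
\prec\Bigl(DY+\frac{JC}{\rho^{1/2}}\Bigr)
\sum_{1\leq m\leq Y}|\alpha_m|^2.
\]
\end{lemma*}

\begin{proof}
Fix a Schwartz function $U\geq0$ with $U\geq1$ on $[0,1]$ and $\hat U$
supported in $[-1,1]$. By duality, it suffices to show that
\begin{equation}\label{eq:dual}
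\sum_{m\in\Z}U\Bigl(\frac mY\Bigr)
\Bigl|\sum_j\beta_jK_{c_j}(u_jm)\Bigr|^2
\prec DY+\frac{JC}{\rho^{1/2}}
\end{equation}
whenever $\sum_j|\beta_j|^2=1$. Expand the square. Let $(u,c)$ and
$(u',c')$ be two of our pairs, possibly equal, and let $L$ be the
least common multiple of $c$ and $c'$. Since
$K_c(um)=c^{-1/2}\sum_{x(c)^*}e_c(mx+u\bar x)$, Poisson summation
gives
\begin{equation}\label{eq:poisson}
\sum_mU\Bigl(\frac mY\Bigr)K_c(um)\overline{K_{c'}(u'm)}
=\frac Y{\sqrt{cc'}}\sum_{|h|\leq L/Y}
\hat U\Bigl(\frac{hY}L\Bigr)\,\mathcal C(h),
\end{equation}
where
\[
\mathcal C(h):=
\sum_{\substack{x(c)^*,\ y(c')^*\\ (L/c')y-(L/c)x\equiv h\ (L)}}
e_c(u\bar x)\,e_{c'}(-u'\bar y).
\]

\emph{The frequency $h=0$.} Here the congruence says that the reduced
fractions $x/c$ and $y/c'$ agree modulo $1$, so $c=c'$ and $x=y$. The
total contribution of $h=0$ to \eqref{eq:dual} is therefore
\[
Y\hat U(0)\sum_c\frac1c\sum_{x(c)^*}
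\Bigl|\sum_{j:\,c_j=c}\beta_je_c(u_j\bar x)\Bigr|^2
\leq Y\hat U(0)\sum_{c}\sum_{u(c)}
\Bigl|\sum_{j:\,(u_j,c_j)=(u,c)}\beta_j\Bigr|^2\ll DY.
\]
For the first inequality we let $\bar x$ run over all of $\Z/c$ and
applied Parseval.

\emph{The frequencies $h\neq0$.} By the Chinese remainder theorem,
$\mathcal C(h)=\prod_{p\mid L}\mathcal C_p$. Here $\mathcal C_p$ is
the same sum with the moduli $c,c',L$ replaced by their $p$-parts
$c_p,c'_p,L_p$, and with $u,u'$ multiplied by units; the coefficients
$L/c$ and $L/c'$ are unchanged. If, say, $c_p\leq c_p'$, then
$p\nmid L/c'$, so $x$ determines $y$. This gives the trivial bound
\[
|\mathcal C_p|\leq\min(c_p,c_p').
\]
Now let $p\mid\rho$ and $p\nmid h$. Then $c_p=c'_p=p$, and $L/c$,
$L/c'$ and $h$ are units modulo $p$. Rescaling $x$ and $y$ turns the
congruence into $y=x+1$. Substitute $z=1+\bar x$, so that
$\bar x=z-1$ and $\bar y=1-\bar z$. For certain units $v,w$ we get
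\[
\mathcal C_p=\sum_{x\neq0,-1}e_p\bigl(v\bar x-w\,\overline{x+1}\bigr)
=\sum_{z\neq0,1}e_p(vz+w\bar z-v-w)
=e_p(-v-w)\sqrt p\,K_p(vw)-1.
\]
Weil's bound gives $|\mathcal C_p|\leq3\sqrt p$, which is $3p^{-1/2}$
times the trivial bound. Hence
\[
|\mathcal C(h)|\leq\gcd(c,c')\prod_{p\mid\rho,\ p\nmid h}\frac3{\sqrt p}
\prec\frac{cc'}L\cdot\frac{\gcd(h,\rho)^{1/2}}{\rho^{1/2}}.
\]
For every $Z>0$ we have
$\sum_{0<|h|\leq Z}\gcd(h,\rho)\leq\sum_{\ell\mid\rho}\ell\cdot2Z/\ell
\prec Z$. So the terms $h\neq0$ contribute
$\prec\sqrt{cc'/\rho}\leq C\rho^{-1/2}$ to \eqref{eq:poisson}. Since
$(\sum_j|\beta_j|)^2\leq J$, they contribute $\prec JC\rho^{-1/2}$ to
\eqref{eq:dual}.
\end{proof}

\section{Comparison with the approach of Holowinsky--Nelson}
\label{sec:comparison}

Nothing in this appendix is used in the proof.

\subsection{What is borrowed}
In \cite{HN}, an identity for $\chi$ and an amplification over primes
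$s,t$ split $\Sigma/N$ into two sums. The first, $\mathcal F$, is an
average of the twists $A(t\,\overline{rs})$. It is treated by
reciprocity, Voronoi, Cauchy--Schwarz with $r$ outside, and Poisson.
The second, $\mathcal O$, involves twisted Kloosterman sums, and leads
to the congruence of \S\ref{sec:variance}. Propositions \ref{prop:M}
and \ref{prop:N} descend from these two estimates, and our rational
approximation is their reciprocity step. The factored modulus goes
back to Munshi \cite{Mun2}.

That the multiplicativity of $\chi$ can be dispensed with was shown in
\cite{KLMS}, still by way of $\mathcal F$ and $\mathcal O$. By duality,
the main theorem there gives \eqref{eq:l1} with the larger right side
$q^{13/18}N^{5/6}$.

Several general devices also have earlier sources. Miller \cite{Mil}
bounded individual additive twists by rational approximation and
Voronoi summation. Proposition~\ref{prop:N} is in the spirit of
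Jutila's circle method \cite{Jut}. Bounding large values by duality is
the Hal\'asz--Montgomery method \cite{Mon}, and duality followed by
Poisson summation is applied to $\GL_3$ second moments in the
$t$-aspect in \cite{ALM,DLY}. Treating the squarefull part of a
modulus trivially is a familiar device.

\subsection{What is removed}
\begin{enumerate}
\item We take absolute values at the start and never decompose
$\Sigma$. The identity for $\chi$, the amplifier and the twisted
Kloosterman sums disappear. We need only a lower bound for a count, so
inconvenient triples may simply be omitted.
\item In \cite[App.~A]{HN}, correlations of Kloosterman sums are
estimated for arbitrary pairs of moduli, by induction on prime powers,
$p$-adic stationary phase and Hensel's lemma. We look for cancellation
only at primes dividing $r$ exactly once, where the correlation is
itself a Kloosterman sum with one term missing. By
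\eqref{eq:squarefull}, ignoring the other primes costs a logarithm.
\item In \cite[\S4]{HN}, the zero frequency is bounded pair by pair in
terms of $s_2^2t_2-s_1^2t_1$, and the resulting greatest common
divisors are then averaged. We keep that frequency as a sum of squares
and apply Parseval once.
\end{enumerate}

\subsection{Why the exponent improves}
The one step that we add is to sort the $|A(a)|$ by size. Take
$N=q^{3/2}$ and write $X=RST/q$. In \cite{HN} the bound for
$|\mathcal O|^2$ is $1/X$, and the diagonal term in the bound for
$|\mathcal F|^2$ is $X/S$. A single $X$ must serve for both, so at
most $S^{1/2}$ is saved in $|\Sigma|^2$; the off-diagonal terms then
lead to $S=q^{1/9}$. In \S\ref{sec:optimization}, by contrast, $X$ is
essentially the reciprocal of the density of $E$. The loss of a factor
$X$ is repaid by the sparsity of $E$, and the whole factor
$S=q^{1/12}$ is saved.

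\end{document}
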